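# Calibration of under-reported epidemics on arbitrary contact networks at the complete-data rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The consistency theory for scalable approximate likelihoods in individual-based epidemic models requires individuals to decouple in a large population. Households, local spatial spread and sparse networks all violate this. We show that fast calibration does not need decoupling. We consider a single SIR or SEIR outbreak, started from unknown seeds, on any known weighted, directed, time-varying network with bounded total rate into each individual. The data are under-reported case records: either repeated reports during an infectious period of unspecified law, or removal times alone. We construct exactly unbiased estimating equations and solve them globally in near-linear time. Let $V$ measure the size of the outbreak, and suppose it exceeds an arbitrarily small power of the maximum degree. For every positive reporting probability, the transmission parameters are recovered with error of order $V^{-1/2}$ whenever the complete data carry information of order $V$. No estimator has a better rate, even if it sees every infection time. Reporting and waiting-time parameters are plugged in, and their errors propagate linearly. A companion result covers general compartments with false positives and false negatives.

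## 1 Introduction

An individual-based model (IBM) assigns a disease state to each person or farm and a transmission rate to each pair. It can therefore describe who lives with whom, or which farms are adjacent. Infection times are rarely seen and many cases are never reported, so the likelihood is a sum over exponentially many epidemics. On general networks even the probability that a given individual is infected is NP-hard to compute (Shapiro and Delgado-Eckert, 2012).

Rimella et al. (2025) pose the problem of calibrating IBMs quickly and with guarantees. They introduce the Categorical Approximate Likelihood (CAL) and prove that its maximizer converges to a set of indistinguishable parameters as the population size $N$ grows. Their theorem has a fixed horizon, pairwise interactions of order $1/N$, and an initial law that does not depend on $N$. It gives no rate. They expect the CAL to perform badly for households, and they leave open models in which individuals do not decouple.

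We treat such models by giving up the likelihood. Our contributions are as follows. **(1)** We introduce estimating equations that are exactly unbiased on every network and whose cost is linear in the size of the input. **(2)** We prove a finite-sample error bound for one outbreak, uniformly over networks, horizons and seeds, for any positive reporting probability. **(3)** We prove a matching lower bound for estimators that see the whole epidemic. **(4)** We verify the hypotheses for a household epidemic started by one case, and give a second estimator for general compartments with misreporting.

The rest of this section gives an example and reviews earlier work. Section 2 defines the model and Section 3 the estimator. Section 4 states the main theorems and outlines the argument. Section 5 contains applications and Section 6 discusses limitations. Complete proofs are in the appendices.

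### 1.1 Motivating example

**Two levels of mixing.** Split the population into households of bounded size. An infective $k$ infects a susceptible $n$ at rate
$$\beta_{nk}(\theta)=\theta_1\mathbf 1\{n,k\text{ share a household}\}+\theta_2/N. \tag{1}$$
Housemates remain dependent however large $N$ is. The same is true of neighboring farms under a kernel $\theta_1\exp(-\mathrm{dist}(n,k)^2/2\theta_2^2)$ when the region grows at fixed density.

**Observations.** Only some infectives are reported. Susceptible, exposed and removed individuals produce no record, so the absence of a report is compatible with every state.

**Inference challenges.** We want to estimate $\theta$ from an outbreak started by one case, possibly while the number of cases is still far below $N$. The two kinds of link differ in strength by a factor $N$. A case with no reported housemate may have been infected through either kind.

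### 1.2 Related work

Likelihood theory on networks is available when infection times are observed (Kenah, 2011). Otherwise the standard tool is data augmentation (Gibson and Renshaw, 1998; O'Neill and Roberts, 1999; Jewell et al., 2009). Faster alternatives include pair-based approximations (Stockdale et al., 2021), imputation from a calibration sample (Temple and Terhorst, 2026), and dynamic message passing, which is exact on trees (Lokhov, 2016; Wilinski and Lokhov, 2021). The consistency theorems of Whitehouse et al. (2023) and Rimella et al. (2025) concern mean-field limits. Becker and Hasofer (1997) use martingale estimating equations for removal data under homogeneous mixing. The guarantees of He et al. (2016) and Hoffmann and Caramanis (2019) use many independent cascades.

Replacing a complete-data criterion by an unbiased estimate is the corrected score method of Stefanski (1989) and Nakamura (1990). Goel et al. (2019) use the product form of an exponential to do this for independent samples from an Ising model. The closest result to ours is by Mark et al. (2019), who correct the likelihood of a thinned logistic autoregression on a network. Their analysis needs an observed fraction above $1/\pi$, and their error decays with the length of the series. Our extrapolation step follows ideas from unseen-species estimation (Good and Toulmin, 1956; Orlitsky et al., 2016; Wu and Yang, 2019). We know of no earlier polynomial-time estimator shown to attain the complete-data rate from one under-reported outbreak on a general network.

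## 2 Individual-based compartmental model

### 2.1 Notation

We write $[N]=\{1,\dots,N\}$, $|\cdot|$ for the Euclidean or operator norm, and $\|\cdot\|_\infty$ for the largest absolute coordinate. A function is *multi-affine* if it is affine in each argument separately. Such a function is determined by its values on binary inputs. Days are $t=0,\dots,T$ with $T\ge2$. Unless stated otherwise, $\sum_{n,t}$ runs over $n\in[N]$ and $0\le t\le T-2$.

### 2.2 Model

**Latent dynamics.** Individuals move through the states susceptible, exposed, infective and removed, in that order. Let $S_{n,t},E_{n,t},I_{n,t}$ be the indicators of the first three states. The initial configuration is arbitrary, except that nobody starts removed. The index $0$ is an outside source, with $I_{0,t}=1$.

The network is given by known, non-random functions $\beta_{nk,t}(\theta)\ge0$ of $\theta\in\Theta\subset\mathbb R^d$, with $\beta_{nn,t}=0$. Put
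$$\eta_{n,t}(\theta)=\sum_{k=0}^N\beta_{nk,t}(\theta)I_{k,t},\qquad p_{n,t}(\theta)=1-e^{-\eta_{n,t}(\theta)}.$$
We also fix known envelopes $w_{nk,t}\ge\beta_{nk,t}(\theta)$, and call $k$ a *contact* of $(n,t)$ if $w_{nk,t}>0$. We take $w_{nn,t}=0$. Let $\Delta\ge1$ bound the number of individuals of whom any $k\in[N]$ is a contact on one day.

Let $\mathcal F_t$ be generated by the states and reports up to day $t$. Given $\mathcal F_t$, the susceptible and exposed individuals move independently. A susceptible $n$ is infected with probability $p_{n,t}(\theta^\star)$. An exposed individual becomes infective with probability $1/\mu$, where $\mu\ge1$. The value $\mu=0$ denotes the SIR model, which has no exposed state.

**Observations.** The reports are
$$y_{n,t}=a_n\,s_{n,t}\,I_{n,t},\qquad a_n\sim\mathrm{Bernoulli}(\rho),\quad s_{n,t}\sim\mathrm{Bernoulli}(q),$$
where the $a_n$ and $s_{n,t}$ are independent and unobserved. Individuals with $a_n=0$ are never reported. There are two schemes.

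- **Repeated reporting.** The variables $(a,s)$ are independent of the epidemic. The law of the infectious periods is unspecified. The case $\rho=1$ is the observation scheme of the foot-and-mouth study in Rimella et al. (2025).
- **Notification.** The first day on which an infective has $s_{n,t}=1$ is its last infective day. The $s_{n,t}$ are drawn afresh on day $t$, and $a$ is independent of the states and of $s$. Infectious periods are then geometric, and the data are a random fraction $\rho$ of the removal times.

We write $\nu=(\rho,q,\mu)$, and let $q_0>0$ be a known lower bound on $\rho q$.

### 2.3 Complete-data information

Our benchmark is
$$\mathcal H(\theta)=\sum_{n,t}S_{n,t}\Big(\sqrt{\eta_{n,t}(\theta)}-\sqrt{\eta_{n,t}(\theta^\star)}\Big)^2 .$$
For bounded rates this is, up to constants, the sum of the squared Hellinger distances between the daily infection outcomes under $\theta$ and $\theta^\star$. It measures how well the two values could be told apart if all states were visible.

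## 3 TIE: Thinned Infector Equations

### 3.1 Algorithm

**Proxies.** Set $y_{n,-1}=0$, $u_{n,t}=y_{n,t}/(\rho q)$ and $u_{0,t}=1$. The variable $u_{n,t}$ stands in for $I_{n,t}$. The proxies for the onset of infectiousness and for susceptibility are
$$\widehat O_{n,t}=\begin{cases}u_{n,t}(1-y_{n,t-1}/q)&\text{repeated reporting},\\ u_{n,t}-(1-q)u_{n,t-1}&\text{notification},\end{cases}\qquad \widehat S_{n,t}=1-\sum_{t'\le t}\widehat O_{n,t'}-\mu\,\widehat O_{n,t+1}. \tag{2}$$

**Clocks.** For each $(n,t)$, give each contact $k$ an independent exponential clock $\tau_k$ of rate $w_{nk,t}$. Write $l\prec k$ if $\tau_l<\tau_k$. Fix an integer $\ell\ge2$ and put $R=\Delta^{1/\ell}$. The points $R,R^2,\dots,R^{\ell-1}$ cut $(0,\infty)$ into $\ell$ *bands*, numbered from left to right. Let $b(k)$ be the band containing $\tau_k$.

**Instruments.** Fix a power of two $m$. Let $\Theta_m\subset\Theta$ be a $1/m$-net with $O(m^d)$ points, and let $\mathcal Z_m=\{1-e^{-q_0j/m}:j\in[m]\}$. For $\alpha=(i,\vartheta,z)\in[d]\times\Theta_m\times\mathcal Z_m^\ell$, put $g_k=\partial_i\beta_{nk,t}(\vartheta)/w_{nk,t}$. Abbreviating $u_k=u_{k,t}$ and $\beta_k=\beta_{nk,t}(\theta)$, define
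$$Z^\alpha_{n,t}=\sum_k g_ku_k\prod_{l\prec k}(1-z_{b(l)}u_l), \tag{3}$$
$$P^\alpha_{n,t}(\theta)=Z^\alpha_{n,t}-\sum_k g_ke^{-\beta_k}u_k\prod_{l\prec k}\big\{1-u_l+(1-z_{b(l)})e^{-\beta_l}u_l\big\}\prod_{l\succ k}\big\{1-u_l+e^{-\beta_l}u_l\big\}. \tag{4}$$
Sums and products run over contacts. The estimating functions are
$$\Psi_\alpha(\theta)=\sum_{n,t}\Big\{(\widehat S_{n,t}-\widehat S_{n,t+1})Z^\alpha_{n,t}-\widehat S_{n,t}P^\alpha_{n,t}(\theta)\Big\}. \tag{5}$$
We write $\widehat\Psi$ for the vector (5) computed with a value $\hat\nu$ in place of $\nu$. The TIE estimator $\hat\theta$ is any minimizer of $\|\widehat\Psi(\theta)\|_\infty$ over $\Theta$. The following search has the same guarantee.

> **Algorithm 1 (TIE).** *Require:* reports, rates, envelopes, $\hat\nu$, $m$, $\ell$, mesh $\gamma$.
> 1. Compute the proxies (2). Draw and sort the clocks of the contacts with $u_{k,t}\ne0$.
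> 2. Choose any $\theta^{(0)}\in\Theta$ and put $r_j=2^{-j}\,\mathrm{diam}\,\Theta$.
> 3. For $j=0,\dots,\lceil\log_2NT\rceil$, let $\theta^{(j+1)}$ minimize $\|\widehat\Psi\|_\infty$ over a $\gamma r_j$-net of $\{\theta\in\Theta:|\theta-\theta^{(j)}|\le r_j\}$ with $O(\gamma^{-d})$ points.
> 4. Return the last point.

Contacts with $u_{k,t}=0$ play no part, and running products evaluate (3) and (4) in linear time. Let $\mathcal C$ count the triples $(n,k,t)$ with $y_{k,t}=1$ and $w_{nk,t}>0$. For fixed tuning parameters the total cost is $O((NT+\mathcal C)\log NT)$.

### 3.2 TIE as exact moment conditions

For any function $Z$ of the day-$t$ states, $(S_{n,t}-S_{n,t+1}-S_{n,t}p_{n,t}(\theta^\star))Z$ has mean zero. Formula (4) is the multi-affine function that equals $Z^\alpha_{n,t}\,p_{n,t}(\theta)$ when $u_k=I_{k,t}$. Thus (5) is the complete-data equation with proxies inserted, and no product contains two proxies of the same individual. It satisfies $\mathbb E\Psi_\alpha(\theta^\star)=0$ on every network; see (10) below.

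The choice (3) is needed for the rate. The complete-data score weights each outcome by roughly $\nabla\eta/\eta$, which is an average over possible infectors. Its analogue here is $g_{k^\ast}$, where $k^\ast$ is the infective contact with the smallest clock. The unbiased proxy for $g_{k^\ast}$ is (3) with $z=1$. However, $\mathbb E(1-u_l)^2=(1-\rho q)/(\rho q)$ for an infective $l$, so the products explode when $\rho q<1/2$. Thinning to $z\le q_0$ keeps every factor in $[0,1]$.

## 4 Rate optimality of the TIE estimator

### 4.1 Notation, definitions and assumptions

Let $\lambda_{n,t}=\sum_kw_{nk,t}I_{k,t}$. Let $D_n$ be the number of days that $n$ spends exposed or infective. The exposures received and exerted by $n$ are
$$e_n=\sum_{t=0}^T\lambda_{n,t},\qquad o_n=\sum_{t=0}^TI_{n,t}\sum_{n'}w_{n'n,t}.$$
The *size* of the outbreak is
$$V=\sum_{n\in[N]}\big\{e_n+o_n^2+D_n^2(1+e_n)^2\big\}.$$
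Section 5.1 compares $V$ with the number of cases.

Assumption 1 bounds the total rate into each individual, together with its sensitivity to $\theta$. It does not require pairwise rates to be small. It holds for (1), and for the Gaussian kernel on any region with a bounded number of farms per unit square, when $\Theta\subset(0,\infty)^2$. Assumption 2 keeps the reporting probability away from zero. Throughout, $B\ge1$ is a constant.

**Assumption 1.** The set $\Theta$ is compact and convex, with non-empty interior and diameter at most $B$. Each $\beta_{nk,t}$ is either zero, or positive and twice continuously differentiable with
$$\beta_{nk,t}\big(1+|\nabla\log\beta_{nk,t}|^3+|\nabla^2\log\beta_{nk,t}|\big)\le w_{nk,t}\quad\text{on }\Theta.$$
Moreover $\sum_{k=0}^Nw_{nk,t}\le B$ for all $n,t$.

**Assumption 2.** Both $\nu$ and $\hat\nu$ lie in $\{(\rho,q,\mu)\in(0,1]^2\times[0,B]:\rho q\ge q_0\}$. The value $\hat\nu$ may depend on the data in any way.

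Assumption 1 gives $\beta,|\nabla\beta|,|\nabla^2\beta|\le w$ and $|\nabla\beta|\le\beta^{2/3}w^{1/3}$. By Hölder's inequality,
$$\eta,\ |\nabla\eta|,\ |\nabla^2\eta|\le\lambda\le B,\qquad|\nabla\eta|\le\eta^{2/3}\lambda^{1/3}. \tag{6}$$
In particular $|\nabla\sqrt\eta|\le\sqrt\lambda/2$, so $\mathcal H(\theta)\le V|\theta-\theta^\star|^2/4$. The event
$$\mathcal A(v,\kappa)=\big\{V\le v,\ \ \mathcal H(\theta)\ge\kappa v|\theta-\theta^\star|^2\text{ for all }\theta\in\Theta\big\}$$
therefore says that the outbreak has size of order $v$ and that the *complete* data identify $\theta^\star$ with information of that order. It involves neither the reports nor our estimator. Some such restriction is necessary, since an outbreak may die out at once.

### 4.2 Main theorem and outline of the proof

**Noise at the true parameter.** One report can enter the instruments of very many individuals, so the summands of (5) are dependent. We regroup the error into terms that are each centered in one individual's record. An orthogonal decomposition then shows that $\Psi(\theta^\star)$ has order $\sqrt v$ (Proposition 9).

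**Recovering the complete-data instrument.** A fixed linear combination of the thinned instruments approximates $g_{k^\ast}$ on average over the reports (Lemma 10). The approximation causes no bias, because every instrument gives an exact equation.

**Separation.** Accuracy on average is not enough. A few infectives with many weak links could affect most instruments at once, and their reports would not average out. The bands handle this. Our approximation holds whatever the reports in later bands, while each infective lies in the first occupied band for only a limited amount of exposure. This gives $\|\Psi(\theta)-\Psi(\theta^\star)\|_\infty\ge cv|\theta-\theta^\star|$ on all of $\Theta$ (Proposition 11).

**Theorem 1.** *Let Assumptions 1 and 2 hold, under either observation scheme. Fix $\kappa>0$ and $\ell\ge2$. There is $m_0=m_0(d,B,q_0,\kappa,\ell)$ such that, for every power of two $m\ge m_0$ and all $v,x\ge1$,*
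$$\mathbb P\Big(\mathcal A(v,\kappa)\ \text{ and }\ |\hat\theta-\theta^\star|>C\Big(\frac x{\sqrt v}+|\hat\nu-\nu|\Big)\Big)\le\frac1{x^2}+\frac{C\Delta^{2/\ell}}v .$$
*The constant $C$ depends only on $d,B,q_0,\kappa,\ell,m$. The same bound holds for the output of Algorithm 1 if $\gamma$ is below a positive constant depending on the same quantities.*

Since we may take $\Delta\le N$, the last term vanishes whenever $v\ge N^\varsigma\to\infty$ and $\ell>2/\varsigma$, for any $\varsigma>0$. For bounded degrees it vanishes as soon as $v\to\infty$.

**Theorem 2.** *Let Assumption 1 hold, and suppose that the initial law and the removal mechanism do not depend on $\theta$. Let $\tilde\theta$ be any function of all states and reports, and let $\mathcal A\subset\{V\le v\}$ be any event determined by them. For $\theta'\in\Theta$ and $r=|\theta'-\theta^\star|$,*
$$\mathbb P_{\theta^\star}\big(\mathcal A,\ |\tilde\theta-\theta^\star|\ge r/2\big)+\mathbb P_{\theta'}\big(\mathcal A,\ |\tilde\theta-\theta'|\ge r/2\big)\ge\mathbb P_{\theta^\star}(\mathcal A)-r\sqrt v/2 .$$

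Take $\mathcal A=\mathcal A(v,\kappa)$ and let $r$ be a small multiple of $v^{-1/2}$. Then the rate in Theorem 1 cannot be improved on any individual network, even with complete data.

## 5 Applications

### 5.1 Static networks and households

Suppose that there is no outside source, and that $w_{nk,t}=w_{nk}$ has row and column sums at most $B$. Then $o_n\le BD_n$ and $e_n\le\sum_kw_{nk}D_k$. By Cauchy–Schwarz, $D_n^2e_n^2\le B\sum_kw_{nk}(D_n^4+D_k^4)$. Hence
$$\text{number of cases}\ \le\ V\ \le\ C\sum_nD_n^4, \tag{7}$$
with $C$ depending only on $B$. For independent, identically distributed durations with a fourth moment, $V$ is of the order of the number of cases.

Under repeated reporting, $q$ need not be known. An individual reported on days $t-1$ and $t+1$ was infective on day $t$. As in the capture–recapture estimator of Manly and Parr (1968), put
$$\hat q=\sum_n\sum_{t=1}^{T-1}y_{n,t-1}y_{n,t}y_{n,t+1}\Big/\sum_n\sum_{t=1}^{T-1}y_{n,t-1}y_{n,t+1},$$
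projected onto $[q_0/\rho,1]$, with $0/0=1$.

**Proposition 3.** *Under repeated reporting, let $\mathcal A'$ be the event that $V\le v$ and that at least $\kappa v$ individuals are infective for three or more days. Then $\mathbb P(\mathcal A',\,|\hat q-q|>Cx/\sqrt v)\le x^{-2}+C/v$, where $C=C(q_0,\kappa)$.*

The next result needs no identifiability hypothesis.

**Corollary 4.** *Consider the SIR model (1) with household sizes between $2$ and $\bar h$, one initial infective, and $\Theta=[\theta_-,\theta_+]^2$ with $0<\theta_-<\theta_+$. Let the infectious periods be drawn independently from a fixed law with a finite fourth moment. Let $\mathcal N$ be the number of cases by an arbitrary horizon $T_N$. Fix $\varsigma>0$, $A\ge1$ and numbers $n_N\ge N^\varsigma$. Under either scheme, for any fixed $\rho,q>0$ and $\hat\nu=\nu$, there are fixed $\ell,m$ such that*
$$\sqrt{\mathcal N}\,|\hat\theta-\theta^\star|\,\mathbf 1\{n_N\le\mathcal N\le An_N\}=O_{\mathbb P}(1)\qquad(N\to\infty).$$
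*Under repeated reporting the same holds with $\hat q$ in place of $q$, provided that periods of at least three days have positive probability.*

### 5.2 General compartments with misreporting

When all states are tested and the information has order $NT$, a direct corrected-score argument is enough. In this subsection $\sum_{n,t}$ runs over $0\le t<T$, and $\Theta$ is as in Assumption 1.

Let $\mathbf x_{n,t}$ be one-hot vectors over $M$ states. Given the past, the $\mathbf x_{n,t+1}$ are independent with means $K_{n,t}(\theta^\star)$, where
$$K_{n,t}(\theta)=\sum_{j=1}^JA_{ntj}(\theta)^\top\mathbf x_{n,t}\,\exp\Big\{-\sum_{k\ne n}\mathbf d_{nktj}(\theta)^\top\mathbf x_{k,t}\Big\}.$$
The entries of $A_{ntj}$ and their first two derivatives are bounded by $B$. Those of $\mathbf d_{nktj}$ are bounded by $w_{nk,t}$, whose row and column sums are at most $B$. With bounded covariates, this includes the SIS, SIR and SEIR transition matrices in Rimella et al. (2025).

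Given the states, the one-hot observations $\mathbf y_{n,t}$ are independent with means $G^\top\mathbf x_{n,t}$. We assume that $G$ has rank $M$, and fix $\Gamma$ with $\Gamma G^\top=\mathrm{Id}$.

The criterion $L(\theta)=\sum_{n,t}\{|K_{n,t}(\theta)|^2-2\mathbf x_{n,t+1}^\top K_{n,t}(\theta)\}$ becomes affine in each state vector once we use
$$\mathbf x^\top A\mathbf x=\mathrm{diag}(A)^\top\mathbf x,\qquad e^{-\mathbf d^\top\mathbf x}=1+(e^{-\mathbf d}-\mathbf 1)^\top\mathbf x,$$
after expanding the square and collecting the exponents of each $\mathbf x_{k,t}$. Let $\widehat L$ be this expression with $\widehat\Gamma\mathbf y_{k,t}$ in place of $\mathbf x_{k,t}$, and let $\check\theta$ minimize it. One evaluation takes one pass over the individuals and links of each day. Put $Q(\theta)=\sum_{n,t}|K_{n,t}(\theta)-K_{n,t}(\theta^\star)|^2$.

**Theorem 5.** *Suppose $|\Gamma|,|\widehat\Gamma|\le B$. For $x\ge1$, with probability at least $1-e^{-x^2}$,*
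$$Q(\check\theta)\le C\big(x\sqrt{NT}+NT\,|\widehat\Gamma-\Gamma|\big)\,|\check\theta-\theta^\star|,\qquad C=C(d,B,M,J).$$
*Suppose also that $G=[\mathbf 1-\mathbf q,\ \mathrm{diag}(\mathbf q)G_0]$, where the misclassification matrix $G_0$ is known and invertible and $\mathbf q\in[q_0,1]^M$ is unknown. Then a linear-time estimator satisfies $|\widehat\Gamma-\Gamma|\le C'x/\sqrt{NT}$ whenever $\sum_{n,t}\mathbf x_{n,t}\mathbf x_{n,t+1}^\top$ has smallest singular value at least $\kappa NT$, outside an event of probability $e^{-x^2}$. Here $C'=C'(M,G_0,q_0,\kappa)$.*

If in addition $Q(\theta)\ge\kappa NT|\theta-\theta^\star|^2$ for all $\theta$, the error has order $(NT)^{-1/2}$. Neither decoupling nor mixing in time is used.

## 6 Discussion, limitations and future work

For the models of Section 2, under-reporting and hidden infection times do not change the rate at which transmission parameters can be learned, and that rate is reached in near-linear time. This holds with strong local dependence and with links of very different strengths.

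The results concern rates. The constants from our proof are large: they are exponential in $B/q_0$ and grow quickly with $\ell$. We report no experiments, and we prove neither a limit law nor efficiency. Where the CAL applies, it may well have the smaller variance.

Theorem 1 assumes that the network is known and does not react to the outbreak. Susceptibles leave their state only by infection, which excludes unrecorded culling. The values of $\rho$ and $\mu$, and of $q$ under notification, must come from outside, for example from a calibration sample as advocated by Temple and Terhorst (2026). Determining when they can be estimated jointly with $\theta$ at the same rate remains open.

## References

Becker, N. G. and Hasofer, A. M. (1997). Estimation in epidemics with incomplete observations. *J. R. Stat. Soc. B* 59.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* 9.

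Gibson, G. J. and Renshaw, E. (1998). Estimating parameters in stochastic compartmental models using Markov chain methods. *IMA J. Math. Appl. Med. Biol.* 15.

Goel, S., Kane, D. M. and Klivans, A. R. (2019). Learning Ising models with independent failures. arXiv:1902.04728.

Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. *Biometrika* 43.

He, X., Xu, K., Kempe, D. and Liu, Y. (2016). Learning influence functions from incomplete observations. arXiv:1611.02305.

Hoffmann, J. and Caramanis, C. (2019). Learning graphs from noisy epidemic cascades. arXiv:1903.02650.

Jewell, C. P., Kypraios, T., Neal, P. and Roberts, G. O. (2009). Bayesian analysis for emerging infectious diseases. *Bayesian Anal.* 4.

Kenah, E. (2011). Contact intervals, survival analysis of epidemic data, and estimation of $R_0$. *Biostatistics* 12. arXiv:0912.3330.

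Lokhov, A. Y. (2016). Reconstructing parameters of spreading models from partial observations. arXiv:1608.08698.

Manly, B. F. J. and Parr, M. J. (1968). A new method of estimating population size, survivorship, and birth rate from capture–recapture data. *Trans. Soc. Br. Entomol.* 18.

Mark, B., Raskutti, G. and Willett, R. (2019). Estimating network structure from incomplete event data. arXiv:1811.02979.

Nakamura, T. (1990). Corrected score function for errors-in-variables models. *Biometrika* 77.

O'Neill, P. D. and Roberts, G. O. (1999). Bayesian inference for partially observed stochastic epidemics. *J. R. Stat. Soc. A* 162.

Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. *Proc. Natl. Acad. Sci.* 113.

Rimella, L., Whiteley, N., Jewell, C., Fearnhead, P. and Whitehouse, M. (2025). Scalable calibration of individual-based epidemic models through categorical approximations. arXiv:2501.03950.

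Shapiro, M. and Delgado-Eckert, E. (2012). Finding the probability of infection in an SIR network is NP-hard. *Math. Biosci.* 240.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* 18.

Stockdale, J. E., Kypraios, T. and O'Neill, P. D. (2021). Pair-based likelihood approximations for stochastic epidemic models. *Biostatistics* 22.

Temple, S. D. and Terhorst, J. (2026). Pair-based estimators of infection and removal rates for stochastic epidemic models. arXiv:2603.21992.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Whitehouse, M., Whiteley, N. and Rimella, L. (2023). Consistent and fast inference in compartmental models of epidemics using Poisson Approximate Likelihoods. *J. R. Stat. Soc. B* 85. arXiv:2205.13602.

Wilinski, M. and Lokhov, A. Y. (2021). Prediction-centric learning of independent cascade dynamics from partial observations. arXiv:2007.06557.

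Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47.

## A Proof of Theorem 1

### A.1 Preliminaries

Constants $c,C>0$ depend only on $d,B,q_0,\kappa,\ell,m$. Proxies use the true $\nu$ unless stated otherwise. Pairs with $\lambda_{n,t}=0$ contribute nothing to (5) or to $\mathcal H$, and are omitted.

Let $X$ denote all the states, together with the variables $s_{n,t}$ in the notification scheme. Given $X$, the records $(y_{n,t})_t$ of different individuals are independent.

Let $\mathcal F_t^-$ be generated by the states up to day $t$ and the reports before day $t$. Under notification, earlier reports involve $a_n$ only for removed individuals. Hence, in that scheme, the $u_{k,t}$ are independent given $\mathcal F_t^-$, with means $I_{k,t}$. The clocks are independent of everything else, and we include them in $\mathcal F_t$ and $\mathcal F_t^-$.

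Let $V_t$ be $V$ computed from days $0,\dots,t$. It is non-decreasing and $\mathcal F_t^-$-measurable. We use the seminorm
$$[\![A]\!]=\big(\mathbb E[|A|^2\mathbf 1\{V\le v\}]\big)^{1/2}.$$
Multiplying a summand of $A$ by $\mathbf 1\{V_t\le v\}$ does not change $[\![A]\!]$.

The first lemma is a standard consequence of the Hoeffding decomposition (Efron and Stein, 1981).

**Lemma 6.** *Let $U_1,\dots,U_N$ be independent, and let $\mathbb E_l$ integrate out $U_l$. For square-integrable functions of these variables put $\mathcal D(F)^2=\sum_l\mathbb E(F-\mathbb E_lF)^2$. If $\mathbb E_kF_k=0$ for each $k$, then $\mathbb E(\sum_kF_k)^2\le\sum_k\mathcal D(F_k)^2$.*

*Proof.* The components $F^A=\prod_{l\in A}(\mathrm{Id}-\mathbb E_l)\prod_{l\notin A}\mathbb E_lF$, for $A\subset[N]$, are orthogonal and sum to $F$. Also $\mathcal D(F)^2=\sum_A|A|\,\mathbb E(F^A)^2$. Since $F_k^A=0$ unless $k\in A$, Cauchy–Schwarz gives
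$$\mathbb E\Big(\sum_kF_k\Big)^2=\sum_A\mathbb E\Big(\sum_{k\in A}F_k^A\Big)^2\le\sum_k\sum_A|A|\,\mathbb E(F_k^A)^2.\qquad\square$$

### A.2 Deterministic bounds for the instruments

Let $\mathcal I_t=\{k\in[N]:I_{k,t}=1\}$. We have $u_{0,t}=1$, and $u_{k,t}=0$ for every other $k\notin\mathcal I_t$. So we regard (3) and (4) as multi-affine functions on the box $\mathbb U_t=[0,1/q_0]^{\mathcal I_t}$. For such functions define
$$\|F\|=\sup_{u\in\mathbb U_t}\Big\{|F(u)|+\max_k|\partial_kF(u)|+\sum_ku_k|\partial_kF(u)|\Big\},$$
where $\partial_k=\partial/\partial u_k$. Freezing a coordinate at $0$ or $1$ does not increase this norm.

**Lemma 7.** *Fix $n,t,\alpha$ and drop them from the notation. Uniformly in $\theta$:*

1. *$\|Z\|\le C$, and $P$ and its first two $\theta$-derivatives have norm at most $C\lambda$.*
2. *$pZ-P=\sum_{k\in\mathcal I_t}(u_k-1)F_k$, where $F_k$ does not depend on $u_k$, and $F_k$ and its first $\theta$-derivatives have norm at most $Cw_{nk,t}$.*

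*Proof.* Every $z_b$ is at most $q_0$, so $\pi_k:=\prod_{l\prec k}(1-z_{b(l)}u_l)\in[0,1]$. Telescoping gives $\sum_kz_{b(k)}u_k\pi_k\le1$. As $|g_k|\le1$,
$$|Z|\le\sum_ku_k\pi_k\le1/\min_bz_b. \tag{8}$$
Also $\partial_kZ=\pi_k(g_k-z_{b(k)}Z_{\succ k})$, where $Z_{\succ k}$ is (3) for the contacts after $k$ and obeys the same bound. Thus $\|Z\|\le C$.

Define $\mathsf M_kF=u_k\,F|_{u_k=1}$. On binary inputs this is multiplication by $u_k$, so these operators commute. We have $\partial_k\mathsf M_kF=F|_{u_k=1}$, and $\partial_l\mathsf M_kF=u_k\,\partial_lF|_{u_k=1}$ for $l\ne k$. Hence $\|\mathsf M_kF\|\le3\|F\|/q_0$.

Put $\mathsf M=\beta_0\mathrm{Id}+\sum_{k\in\mathcal I_t}\beta_k\mathsf M_k$. This operator and its first two $\theta$-derivatives have norm at most $C\lambda\le CB$. Comparing values on binary inputs shows that $P=(\mathrm{Id}-e^{-\mathsf M})Z$, which proves part 1.

Next,
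$$pZ-P=(e^{-\mathsf M}-e^{-\eta})Z=-\sum_{k\in\mathcal I_t}\beta_k(\mathsf M_k-\mathrm{Id})W,\qquad W=\int_0^1e^{-\sigma\mathsf M-(1-\sigma)\eta}Z\,d\sigma .$$
Since $W$ is affine in $u_k$, $(\mathsf M_k-\mathrm{Id})W=(u_k-1)W|_{u_k=0}$. Take $F_k=-\beta_kW|_{u_k=0}$. Both $W$ and its $\theta$-derivatives have bounded norm, which proves part 2. $\square$

### A.3 $L^2$ bounds for the reporting noise

Write $\xi_{k,t}=u_{k,t}-I_{k,t}$ and $\delta_{n,t}=\widehat S_{n,t}-S_{n,t}$. A *day-$t$ function* is a multi-affine function on $\mathbb U_t$ whose coefficients are determined by the clocks and the day-$t$ states. In sums it is evaluated at the day-$t$ proxies.

**Lemma 8.**

1. *Let $(\mathcal G_t)$ be $(\mathcal F_t)$ or $(\mathcal F^-_t)$. Let $(\epsilon_{n,t})_t$ be martingale differences that, given $\mathcal G_t$, are centered and independent over $n$, with variances at most $C(\lambda_{n,t}+E_{n,t}+I_{n,t})$. If $f_{n,t}$ is $\mathcal G_t$-measurable and $|f_{n,t}|\le C$, then $[\![\sum_{t\le T}\sum_nf_{n,t}\epsilon_{n,t}]\!]\le C\sqrt v$.*
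2. *If $F_{k,t}$ are day-$t$ functions not depending on $u_k$, then*
$$\Big[\!\!\Big[\sum_{k,t}\xi_{k,t}F_{k,t}\Big]\!\!\Big]^2\le C\,\mathbb E\sum_k\Big(\sum_t\mathbf 1\{V_t\le v\}I_{k,t}\|F_{k,t}\|\Big)^2 .$$
3. *If $F_{n,t},F'_{n,t}$ are day-$t$ functions not depending on $u_n$, with $\|F_{n,t}\|\le C$ and $\|F'_{n,t}\|\le C\lambda_{n,t}$, then*
$$\Big[\!\!\Big[\sum_{n,t}\big\{(\delta_{n,t}-\delta_{n,t+1})F_{n,t}+\delta_{n,t}F'_{n,t}\big\}\Big]\!\!\Big]\le C\sqrt v .$$

*Proof.* For part 1, insert the indicators $\mathbf 1\{V_t\le v\}$. The terms are orthogonal, and their conditional variances sum to at most $Cv$.

For the other parts we need one estimate. In the setting of Lemma 6, let each $u_l\in[0,1/q_0]$ be a function of $U_l$, and let $F$ be multi-affine. Then $F-\mathbb E_lF=(u_l-\mathbb Eu_l)\partial_lF$, and $\partial_lF$ is independent of $u_l$. Its second moment is therefore at most $q_0^{-1}\mathbb E[u_l(\partial_lF)^2]$. Moreover $\sum_lu_l(\partial_lF)^2\le\|F\|^2$. So if $F$ does not depend on $u_k$,
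$$\mathcal D\big(f(U_k)F\big)\le(1+q_0^{-1})^{1/2}\sup|f|\;\|F\|. \tag{9}$$

*Part 2.* Insert the indicators, and note that $|\xi_{k,t}|\le I_{k,t}/q_0$. Under repeated reporting, condition on $X$ and the clocks, and let $U_k=(a_k,(s_{k,t})_t)$. Each sum $\sum_t\mathbf 1\{V_t\le v\}\xi_{k,t}F_{k,t}$ is centered in $U_k$. Apply Lemma 6, the triangle inequality for $\mathcal D$, and (9).

Under notification, the daily sums are martingale differences for $(\mathcal F_t^-)$. Apply Lemma 6 and (9) given $\mathcal F_t^-$, with $U_k=u_{k,t}$, and add over $t$. The resulting sum of squares is at most the stated bound.

*Part 3.* Let $O_{n,t}=I_{n,t}(1-I_{n,t-1})$, with $I_{n,-1}=0$. Set $\chi=0$ under repeated reporting and $\chi=1$ under notification. Define $\zeta_{n,t}$ by
$$\widehat O_{n,t}-O_{n,t}=\zeta_{n,t}+\chi(\xi_{n,t}-\xi_{n,t-1}).$$
Under repeated reporting, (2) gives $\mathbb E[\widehat O_{n,t}\mid X]=O_{n,t}$. Under notification, $O_{n,t}=I_{n,t}-(1-s_{n,t-1})I_{n,t-1}$, so $\zeta_{n,t}=(a_n/\rho-1)s_{n,t-1}I_{n,t-1}$.

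In both cases, given $X$, the variable $\zeta_{n,t}$ is a centered function of the reporting variables of $n$. It is bounded by $C(I_{n,t}+I_{n,t-1})$. Since $S_{n,t}=1-\sum_{t'\le t}O_{n,t'}-E_{n,t}$,
$$-\delta_{n,t}=\bar\zeta_{n,t}+\chi\{(1-\mu)\xi_{n,t}+\mu\xi_{n,t+1}\}+\omega_{n,t},$$
where
$$\bar\zeta_{n,t}=\sum_{t'\le t}\zeta_{n,t'}+\mu\zeta_{n,t+1},\qquad\omega_{n,t}=\mu O_{n,t+1}-E_{n,t}.$$
We bound the contributions in turn.

- *Terms in $\bar\zeta$.* Given $X$ and the clocks, $\sup|\bar\zeta_{n,t}|\le CD_n$ and $\sum_t\sup|\bar\zeta_{n,t}-\bar\zeta_{n,t+1}|\le CD_n$. By (9), the sum of the terms for individual $n$ has $\mathcal D\le CD_n(1+e_n)$. By Lemma 6 the conditional second moment of the total is at most $CV$.
- *Terms in $\xi_{n,t}$.* Part 2 gives the bound $C\sqrt v$, because $\sum_nD_n^2\le V$.
- *Terms in $\xi_{n,t+1}$ and $\xi_{n,t+2}$.* These occur only under notification. Part 1 applies with $(\mathcal F_t^-)$.
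- *Terms in $\omega_{n,t}$ and $\omega_{n,t+1}$.* Given $\mathcal F_t$, the $\omega_{n,t}$ are independent and centered, with $|\omega_{n,t}|\le BE_{n,t}$. Part 1 applies with $(\mathcal F_t)$. $\square$

**Proposition 9.** *For every $\alpha$, $[\![\Psi_\alpha(\theta^\star)]\!]\le C\sqrt v$. Moreover, for all $\theta$,*
$$|\nabla\Psi_\alpha(\theta)|+|\nabla^2\Psi_\alpha(\theta)|\le CV,\qquad|\widehat\Psi_\alpha(\theta)-\Psi_\alpha(\theta)|\le CV|\hat\nu-\nu|.$$

*Proof.* Dropping the indices on $Z,P,p$, we have at $\theta^\star$
$$\Psi_\alpha=\sum_{n,t}\{(\delta_{n,t}-\delta_{n,t+1})Z-\delta_{n,t}P\}+\sum_{n,t}(S_{n,t}-S_{n,t+1}-S_{n,t}p)Z+\sum_{n,t}S_{n,t}(pZ-P). \tag{10}$$
Lemma 8(3) bounds the first sum, and Lemma 8(1) bounds the second. By Lemma 7(2), the third equals $\sum_{k,t}\xi_{k,t}F_{k,t}$ with $\|F_{k,t}\|\le C\sum_nw_{nk,t}$. Lemma 8(2) bounds it by $C\sqrt v$, because $\sum_ko_k^2\le V$. Each of the three sums has mean zero.

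For the remaining claims, note that $|\widehat S_{n,t}|\le1+CD_n$ and $\sum_t|\widehat S_{n,t}-\widehat S_{n,t+1}|\le CD_n$ for any admissible value of $\nu$. By Lemma 7(1), the derivatives of $\Psi_\alpha$ are at most $C\sum_n(1+D_n)e_n\le CV$.

Replacing $\nu$ by $\hat\nu$ changes each $\widehat S_{n,t}$ by at most $CD_n|\hat\nu-\nu|$. The same bound holds for the sum over $t$ of the absolute changes in its increments. The proxies $u$ move along the ray $\sigma y$ with $1\le\sigma\le1/q_0$. On this ray $|dF/d\sigma|\le\sum_ku_k|\partial_kF|\le\|F\|$. So $Z$ changes by at most $C|\hat\nu-\nu|$, and $P$ by at most $C\lambda_{n,t}|\hat\nu-\nu|$. Summing proves the last claim. $\square$

### A.4 Recovering the complete-data instrument

Fix $(n,t)$, and count the outside source as infective. Let $k^\ast$ be the infective contact with the smallest clock. Let $\mathcal L_{n,t}$ be the set of infective contacts in the same band as $k^\ast$. For $u\in\mathbb U_t$, let $u^\circ$ be $u$ with the coordinates in $\mathcal L_{n,t}$ set to $1$.

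**Lemma 10.** *For every $\varepsilon>0$ there are a power of two $m_1$ and coefficients $(c_z)_{z\in\mathcal Z_{m_1}^\ell}$, depending only on $\varepsilon,q_0,\ell$, with the following property. For all $n,t,i,\vartheta$, all clocks and all $u\in\mathbb U_t$, the function $Z^\sharp=\sum_zc_zZ_{n,t}^{(i,\vartheta,z)}$ satisfies*
$$|Z^\sharp(u^\circ)-g_{k^\ast}|\le\varepsilon .$$

*Proof.* For a power of two $r$, put $x_j=e^{-q_0j/r}$ and
$$\psi(j)=x_j\,\mathsf T_{r-1}(x_j/x_1)\big/\mathsf T_{r-1}(1/x_1),\qquad j\ge0,$$
where $\mathsf T_{r-1}$ is the Chebyshev polynomial. This is a polynomial in $x_j$ of degree $r$ with no constant term. It is therefore a linear combination of the sequences $(1-z)^j$ with $z\in\mathcal Z_r$. Its coefficients sum to $\psi(0)=1$.

We have $|\mathsf T_{r-1}|\le1$ on $[0,1]$, $\mathsf T_{r-1}(\cosh\sigma)=\cosh((r-1)\sigma)$ and $\cosh\sigma\le e^{\sigma^2/2}$. Hence
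$$\sum_{j\ge1}|\psi(j)|\le\frac{r/q_0}{\cosh\big((r-1)\sqrt{2q_0/r}\big)}\longrightarrow0\qquad(r\to\infty).$$

We choose such sequences $\psi_b(j)=\sum_zc_{b,z}(1-z)^j$ for $b=\ell,\ell-1,\dots,1$, in that order. Put $A_\ell=0$. For $b<\ell$, let $A_b$ be $\prod_{b'>b}\sum_z|c_{b',z}|$ divided by the smallest $z$ used in the bands after $b$. Choose $\psi_b$ so that
$$(1+A_b)\sum_{j\ge1}|\psi_b(j)|\le\varepsilon .$$
Let $m_1$ be the largest $r$ used, so that $\mathcal Z_{m_1}$ contains all the grids. Set $c_z=\prod_bc_{b,z_b}$.

Now let $b=b(k^\ast)$, and list $\mathcal L_{n,t}$ as $k^\ast=k_1\prec\dots\prec k_J$. All proxies in earlier bands vanish. The products in (3) factor over bands, so
$$Z^\sharp(u^\circ)=\sum_{j=1}^Jg_{k_j}\psi_b(j-1)+\psi_b(J)\,Z^\sharp_{>b}(u).$$
Here $Z^\sharp_{>b}$ is the same combination formed from the contacts in later bands only. By (8), $|Z^\sharp_{>b}|\le A_b$. The term $j=1$ is $g_{k^\ast}$, and the others total at most $\varepsilon$. $\square$

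### A.5 Separation

**Proposition 11.** *For $m\ge m_0$, on $\mathcal A(v,\kappa)$ and outside an event of probability at most $CR^2/v$,*
$$\|\Psi(\theta)-\Psi(\theta^\star)\|_\infty\ge cv|\theta-\theta^\star|\quad\text{for all }\theta\in\Theta .$$

*Proof.* Put $\varepsilon=e^{-B}\kappa^4/(8\sqrt d)$ and $m_0=\max(m_1,1/\varepsilon)$, with $m_1$ from Lemma 10. Write $h=\theta-\theta^\star$.

**Step 1: the complete-data equations separate.** For one pair $(n,t)$, write $\eta,\eta^\star$ for the forces of infection at $\theta,\theta^\star$. By (6), $|\eta^{1/3}-(\eta^\star)^{1/3}|\le\lambda^{1/3}|h|/3$. If $\max(\eta,\eta^\star)\le\kappa^3\lambda$, it follows that $(\sqrt\eta-\sqrt{\eta^\star})^2\le\kappa\lambda|h|^2/4$. Otherwise $(\sqrt\eta-\sqrt{\eta^\star})^2\le(\eta-\eta^\star)^2/(\kappa^3\lambda)$. Since $\sum_{n,t}\lambda_{n,t}\le v$ on $\mathcal A(v,\kappa)$, we obtain
$$\sum_{n,t}S_{n,t}(\eta-\eta^\star)^2/\lambda\ge\kappa^4v|h|^2/2 .$$
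Define
$$\bar g_{n,t}=\frac{\partial_i\eta_{n,t}(\vartheta)}{\lambda_{n,t}},\qquad\Phi_{i,\vartheta}(\theta)=\sum_{n,t}S_{n,t}\,\bar g_{n,t}\{p_{n,t}(\theta)-p_{n,t}(\theta^\star)\}.$$
Integrating along the segment from $\theta^\star$ to $\theta$ gives
$$\int_0^1\sum_ih_i\,\Phi_{i,\theta^\star+\sigma h}(\theta)\,d\sigma=\sum_{n,t}S_{n,t}\frac{(\eta-\eta^\star)(e^{-\eta^\star}-e^{-\eta})}\lambda\ge\frac{e^{-B}\kappa^4}2v|h|^2 .$$
So $|\Phi_{i,\vartheta}(\theta)|\ge4\varepsilon v|h|$ for some $i$ and some $\vartheta\in\Theta$. By (6), moving $\vartheta$ to the net changes this by at most $v|h|/m$. Hence
$$\max_{i\in[d],\,\vartheta\in\Theta_m}|\Phi_{i,\vartheta}(\theta)|\ge3\varepsilon v|h|\qquad\text{for all }\theta. \tag{11}$$

**Step 2: comparison of gradients.** Fix $i$, $\vartheta\in\Theta_m$ and $\theta$. Form $\Psi^\sharp$ and $P^\sharp$ with the coefficients of Lemma 10. Dropping the indices $n,t$,
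$$\begin{aligned}-\nabla\Psi^\sharp-\nabla\Phi_{i,\vartheta}={}&\sum\delta\,\nabla P^\sharp+\sum S\,(\nabla P^\sharp-Z^\sharp\nabla p)+\sum S\,\{Z^\sharp(u)-Z^\sharp(u^\circ)\}\nabla p\\&+\sum S\,(g_{k^\ast}-\bar g)\nabla p+\sum S\,\{Z^\sharp(u^\circ)-g_{k^\ast}\}\nabla p .\end{aligned} \tag{12}$$
Since $|\nabla p|\le\lambda$, the last sum is at most $\varepsilon V$ in norm. The first has seminorm at most $C\sqrt v$ by Lemma 8(3). So has the second, by Lemmas 7(2) and 8(2).

For the fourth sum, condition on $X$. We have $k^\ast=k$ with probability $w_{nk,t}I_{k,t}/\lambda_{n,t}$, so $g_{k^\ast}$ has mean $\bar g$. The terms are independent and bounded by $2\lambda_{n,t}$. The seminorm is again at most $C\sqrt v$.

**Step 3: the third sum.** Set the coordinates in $\mathcal L_{n,t}$ to $1$ one at a time. This gives
$$Z^\sharp(u)-Z^\sharp(u^\circ)=\sum_{k\in\mathcal L_{n,t}\setminus\{0\}}(u_k-1)F_k,$$
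where $F_k$ does not depend on $u_k$ and $\|F_k\|\le2\|Z^\sharp\|\le C$. By Lemma 8(2), the squared seminorm of the third sum is at most $C\,\mathbb E\sum_k\Lambda_k^2$, where
$$\Lambda_k=\sum_{n,t}\mathbf 1\{V_t\le v\}\,\lambda_{n,t}\,\mathbf 1\{k\in\mathcal L_{n,t}\}.$$
Condition on $X$. Let $k$ be an infective contact of $(n,t)$, and write $w=w_{nk,t}$. If $k\in\mathcal L_{n,t}$, one of three events occurs.

- The band is the first one. Then $\tau_k\le R$, which has probability at most $Rw$.
- The band is an intermediate one. Then $\tau_k\le R\tau_{k^\ast}$, which has probability at most $Rw/(Rw+\lambda-w)\le Rw/\lambda$.
- The band is the last one. Then $\tau_{k^\ast}\ge R^{\ell-1}$, which has probability $e^{-\lambda R^{\ell-1}}\le R^{1-\ell}/\lambda$.

Therefore
$$\lambda_{n,t}\,\mathbb P(k\in\mathcal L_{n,t}\mid X)\le(B+1)Rw+R^{1-\ell}.$$
On each day $k$ is a contact of at most $\Delta=R^\ell$ individuals. So $\mathbb E[\Lambda_k\mid X]\le CR(o_k+D_k)$, where $o_k$ and $D_k$ are computed over the days with $V_t\le v$.

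Given $X$, the summands of $\Lambda_k$ are independent and lie in $[0,B]$. Its variance is thus at most $B$ times its mean. Also $\Lambda_k=0$ unless $D_k\ge1$. It follows that
$$\sum_k\mathbb E[\Lambda_k^2\mid X]\le CR^2\sum_k(o_k+D_k)^2\le CR^2v .$$

**Step 4: uniformity.** By Chebyshev's inequality, the probability that $V\le v$ and the first four sums in (12) total more than $\varepsilon v/2$ in norm is at most $CR^2/v$. The left side of (12) is $CV$-Lipschitz in $\theta$, by Proposition 9 and (6). Take a union bound over $i$, $\vartheta$ and a sufficiently fine net of $\Theta$ of bounded size. Outside an event of probability at most $CR^2/v$, on $\{V\le v\}$,
$$\sup_\theta|\nabla\Psi^\sharp+\nabla\Phi_{i,\vartheta}|\le2\varepsilon v\qquad\text{for all }i\in[d],\ \vartheta\in\Theta_m.$$
Integrate from $\theta^\star$ to $\theta$, and use (11) and $\Phi_{i,\vartheta}(\theta^\star)=0$. For some $i,\vartheta$ we get $|\Psi^\sharp(\theta)-\Psi^\sharp(\theta^\star)|\ge\varepsilon v|h|$. The claim follows with $c=\varepsilon/\sum_z|c_z|$. $\square$

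### A.6 Error of the estimator

*Proof of Theorem 1.* There are at most $C$ indices $\alpha$. By Proposition 9,
$$\mathbb P\big(V\le v,\ \|\Psi(\theta^\star)\|_\infty>Cx\sqrt v\big)\le x^{-2}.$$
Work on $\mathcal A(v,\kappa)$, outside this event and the exceptional event of Proposition 11. With $\bar r=x/\sqrt v+|\hat\nu-\nu|$, the two propositions give
$$c|\theta-\theta^\star|-C\bar r\le v^{-1}\|\widehat\Psi(\theta)\|_\infty\le C|\theta-\theta^\star|+C\bar r\qquad\text{for all }\theta. \tag{13}$$
Comparing $\hat\theta$ with $\theta^\star$ yields $|\hat\theta-\theta^\star|\le2C\bar r/c$.

For Algorithm 1, take $\gamma\le c/(4C)$. If $|\theta^{(j)}-\theta^\star|\le r_j$, some point of the net lies within $\gamma r_j$ of $\theta^\star$. Then (13) gives
$$|\theta^{(j+1)}-\theta^\star|\le r_j/4+2C\bar r/c .$$
This is at most $r_{j+1}$ as long as $r_j\ge8C\bar r/c$. If that inequality first fails at stage $j$, the later moves total at most $2r_j$, so the final error is at most $24C\bar r/c$.

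If it never fails, the final error is at most $B/(NT)$. On $\mathcal A(v,\kappa)$ we have $\kappa v\le\sum_{n,t}\lambda_{n,t}\le BNT$, so this is at most $C/\sqrt v$. $\square$

## B Proof of Theorem 2

Let $\mathbb P'$ be the law that uses $\theta'$ for the infections following day $t$ when $V_t\le v$, and $\theta^\star$ otherwise. It agrees with $\mathbb P_{\theta'}$ on subsets of $\{V\le v\}$. It is equivalent to $\mathbb P_{\theta^\star}$, and we write $\mathsf L$ for the density.

An infection is the event that a Poisson variable of mean $\eta$ is positive. Hellinger affinity cannot decrease under a mapping. So the conditional affinity $\mathsf a_t$ of the two laws for the transition from day $t$ satisfies
$$\mathsf a_t\ge\exp\Big\{-\frac12\mathbf 1\{V_t\le v\}\sum_n\Big(\sqrt{\eta_{n,t}(\theta')}-\sqrt{\eta_{n,t}(\theta^\star)}\Big)^2\Big\}.$$
Since $|\nabla\sqrt\eta|\le\sqrt\lambda/2$, we have $\prod_t\mathsf a_t\ge e^{-vr^2/8}$ on every path. Successive conditioning gives $\mathbb E_{\theta^\star}[\mathsf L^{1/2}/\prod_t\mathsf a_t]=1$. Therefore $\mathbb E_{\theta^\star}\mathsf L^{1/2}\ge e^{-vr^2/8}$.

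The total variation distance between $\mathbb P'$ and $\mathbb P_{\theta^\star}$ is then at most $(1-e^{-vr^2/4})^{1/2}\le r\sqrt v/2$. The two events in the statement cover $\mathcal A$, which proves the theorem. $\square$

## C Proofs for the applications

### C.1 Proof of Proposition 3

Let $Y$ be the denominator of $\hat q$. The numerator minus $qY$ is
$$Y'=\sum_n\sum_{t=1}^{T-1}y_{n,t-1}y_{n,t+1}(s_{n,t}-q).$$
Given $X$, both $Y$ and $Y'$ are sums over $n$ of independent terms bounded by $D_n$. Their variances are at most $V$. The mean of $Y'$ is zero, and on $\mathcal A'$ the mean of $Y$ is at least $\rho q^2\kappa v\ge q_0^2\kappa v$.

By Chebyshev's inequality, $|Y'|\le x\sqrt v$ and $Y\ge q_0^2\kappa v/2$ outside an event of probability at most $x^{-2}+C/v$. The projection does not increase the error. $\square$

### C.2 Proof of Corollary 4

Constants may now depend on the fixed features of the model and on $A$. We work on $\{n_N\le\mathcal N\le An_N\}$, and each assertion holds outside an event of probability tending to zero.

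Assumption 1 holds with $w_{nk}=C(\mathbf 1\{\text{same household}\}+1/N)$ for distinct $n,k\in[N]$. By (7) and the law of large numbers for the first $An_N$ infectious periods, $V\le v:=Cn_N$. By the argument of Lemma 8(1), each count of infections or of newly infected households below differs from the sum of its daily conditional means by $O_{\mathbb P}(\sqrt{n_N})$.

The conditional mean number of new cases on any day is at most $C$ times the number of cases so far. Applying this to the last two days shows that at least $cn_N$ cases have occurred by day $T-2$. So at least $cn_N$ households receive their first case on days $1,\dots,T-2$.

Call a household *untouched* while all its members are susceptible, and put
$$M_0=\sum_{t\le T-3}\ \sum_{n\text{ in an untouched household on day }t}|\mathcal I_t|/N .$$
The conditional means for the count of newly infected households sum to at most $\theta_+M_0$. Hence $M_0\ge cn_N$.

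An untouched household of size $j$ has exactly one member infected with probability $jp(1-p)^{j-1}\ge cj|\mathcal I_t|/N$, where $p=1-e^{-\theta_2^\star|\mathcal I_t|/N}$. This therefore happens in at least $cn_N$ households. Each supplies a pair $(n,t)$, with $t\le T-2$, in which $n$ is susceptible and has exactly one infective housemate.

Let $h=\theta-\theta^\star$. The untouched households contribute at least $cM_0h_2^2$ to $\mathcal H(\theta)$. Each pair of the second kind contributes at least $c(h_1+h_2|\mathcal I_t|/N)^2\ge c(|h_1|-|h_2|)_+^2$. Together these give $\mathcal H(\theta)\ge cn_N|h|^2$ for all $\theta$.

Thus $\mathcal A(v,\kappa)$ holds for a fixed $\kappa$. Theorem 1 with $\Delta\le N$ and $\ell>2/\varsigma$ proves the first claim. By the law of large numbers, a fixed fraction of the first $cn_N$ cases are infective for at least three days by day $T$. Proposition 3 then gives the second claim. $\square$

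### C.3 Proof of Theorem 5

First take $\widehat\Gamma=\Gamma$. By conditional independence and multi-affinity, $\widehat L$ has conditional mean $L$ given the states. Put
$$W(\theta)=\nabla\widehat L-\nabla Q=(\nabla\widehat L-\nabla L)-2\sum_{n,t}\nabla K_{n,t}(\theta)^\top\{\mathbf x_{n,t+1}-K_{n,t}(\theta^\star)\}.$$
Each summand of $\widehat L$ is a sum of boundedly many terms. Each term is a bounded factor involving individual $n$, multiplied by $\prod_{k\ne n}(1+\mathbf f_k(\theta)^\top\Gamma\mathbf y_{k,t})$. Here $\mathbf f_k$ and its first two derivatives are at most $Cw_{nk,t}$.

By the row bound, changing $\mathbf y_{k,t}$ changes the summand $(n,t)$ by at most $Cw_{nk,t}$ when $n\ne k$. It changes the summands $(k,t)$ and $(k,t-1)$ by at most $C$. The same holds for the first two $\theta$-derivatives. By the column bound, the total change is at most $C$.

Apply McDiarmid's inequality to $\nabla\widehat L-\nabla L$ given the states, and Azuma's inequality to the remaining sum. Each coordinate of $W(\theta)$ is then sub-Gaussian with scale $C\sqrt{NT}$. Each coordinate of $W(\theta)-W(\theta')$ is sub-Gaussian with scale $C\sqrt{NT}\,|\theta-\theta'|$.

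Dudley's tail bound (Vershynin, 2018, Theorem 8.1.6) states that a process with sub-Gaussian increments of scale $\sigma|\theta-\theta'|$ has oscillation at most $C\sigma(\text{entropy integral}+x\,\mathrm{diam}\,\Theta)$, with probability at least $1-2e^{-x^2}$. The entropy integral of $\Theta$ is bounded in terms of $d$ and $B$. Adjusting $C$, we get $\sup_\theta|W|\le Cx\sqrt{NT}$ with probability at least $1-e^{-x^2}$.

By the same product bounds, replacing $\Gamma$ by $\widehat\Gamma$ changes $W$ by at most $CNT|\widehat\Gamma-\Gamma|$. The first claim now follows from
$$0\ge\widehat L(\check\theta)-\widehat L(\theta^\star)\ge Q(\check\theta)-|\check\theta-\theta^\star|\sup_\theta|W(\theta)| .$$

For the second claim, let $\mathbf h_{n,t}$ be $(G_0^\top)^{-1}$ applied to the $M$ reported coordinates of $\mathbf y_{n,t}$. Its conditional mean is $\mathrm{diag}(\mathbf q)\mathbf x_{n,t}$. So we may take $\Gamma\mathbf y=\mathrm{diag}(\mathbf a)\mathbf h$, where $\mathbf a$ is the entrywise reciprocal of $\mathbf q$.

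The matrix $H=\sum_{n,t}\mathbf h_{n,t}\mathbf h_{n,t+1}^\top$ has conditional mean
$$\mathrm{diag}(\mathbf q)\Big(\sum_{n,t}\mathbf x_{n,t}\mathbf x_{n,t+1}^\top\Big)\mathrm{diag}(\mathbf q).$$
Under the stated condition, this mean has smallest singular value at least $q_0^2\kappa NT$. Also $H\mathbf a-\sum_{n,t}\mathbf h_{n,t}$ has conditional mean zero. By McDiarmid's inequality, both quantities lie within $Cx\sqrt{NT}$ of their means with probability at least $1-e^{-x^2}$.

Let $\hat{\mathbf a}$ solve $H\hat{\mathbf a}=\sum_{n,t}\mathbf h_{n,t}$, projected onto $[1,1/q_0]^M$, and take any point of that box if $H$ is singular. If $Cx\sqrt{NT}\le q_0^2\kappa NT/2$, inverting $H$ gives $|\hat{\mathbf a}-\mathbf a|\le C'x/\sqrt{NT}$. Otherwise the same bound holds because the box is bounded. Taking $\widehat\Gamma\mathbf y=\mathrm{diag}(\hat{\mathbf a})\mathbf h$ completes the proof. $\square$
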